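\documentclass[10pt]{llncs}
\usepackage{enumerate,amsmath,amssymb,tikz}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ptwo}{\ensuremath{\Pi_2^{\mathrm{p}}}}
\newcommand{\DPC}[1]{\textup{DP-}\ensuremath{#1}\textup{-\textsc{Col}}}
\newcommand{\chiDP}{\chi_{\mathrm{DP}}}

\renewenvironment{proof}
{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]
{\par\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Complexity of DP-Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of \emph{DP-colouring} (correspondence colouring), the strengthening of list colouring due to Dvo\v{r}\'ak and Postle. For every fixed $k\geq 3$, deciding whether a graph is DP-$k$-colourable is \Ptwo-complete, even on bipartite graphs of arbitrarily large girth.

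\quad This is one case of a dichotomy. Consider any class given by finitely many forbidden $2$-connected subgraphs and any set of forbidden $3$-connected non-planar minors. Either \textbf{every} graph of the class is DP-$k$-colourable, or the problem is \Ptwo-complete on the class.

\quad From the dichotomy we obtain a full classification for planar graphs, by number of colours and girth. In particular, DP-$3$-colourability is \Ptwo-complete on planar bipartite graphs, all of which are $3$-choosable.

\quad Finally, we show that for three colours the problem becomes \Ptwo-complete at maximum degree exactly four.
\end{abstract}

\section{Introduction}

In \emph{DP-colouring}, also called \emph{correspondence colouring}, each vertex of a graph has $k$ colours and each edge carries a matching between the colours of its two ends. The graph is \emph{DP-$k$-colourable} if, whatever the matchings, one can colour the vertices so that no edge receives a matched pair. The least such $k$ is the DP-chromatic number $\chiDP$, which is an upper bound on the list chromatic number $\chi_\ell$. Dvo\v{r}\'ak and Postle \cite{DP} introduced the notion in order to prove that planar graphs without cycles of lengths $4$ to $8$ are $3$-choosable. It has since acquired a large literature of its own. Much of this gives sufficient conditions, typically forbidden short cycles, for a planar graph to be DP-$3$- or DP-$4$-colourable (see, e.g., \cite{KimYu}).

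The complexity of the older colouring notions is well understood. Erd\H{o}s, Rubin and Taylor \cite{ERT} proved that choosability is \Ptwo-complete when the list sizes are prescribed and lie in $\{2,3\}$. Gutner and Tarsi \cite{GT} proved the same for $k$-choosability of bipartite graphs, for every $k\geq3$, and Gutner \cite{Gutner} for $4$-choosability of planar graphs and $3$-choosability of triangle-free planar graphs. Closest to our subject, Kr\'al' \cite{Kral} and Kr\'al' and Nejedl\'y \cite{KN} proved \Ptwo-completeness for \emph{group colouring}, in which the matchings must be translations of an abelian group.

For DP-colouring, complexity has been studied when the matchings are part of the input, which is a problem in NP \cite{FH}. We know of no earlier hardness result for the DP-chromatic number itself. The reductions above do not carry over directly, because arbitrary matchings can defeat gadgets that withstand all lists or all translations. For example, an even cycle is $2$-choosable but not DP-$2$-colourable.

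In this paper, we settle the complexity of \DPC{k}, the problem of deciding whether a given graph is DP-$k$-colourable.

\begin{theorem}\label{thm:general}
Let $k\geq1$ and $g\geq3$.
\begin{enumerate}[(i)]
\item If $k\leq2$, then \DPC{k} is in \textup{P}.
\item If $k\geq3$, then \DPC{k} is \Ptwo-complete, even on bipartite graphs of girth at least $g$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:planar}
Let $k,g\geq3$, and consider the planar graphs of girth at least $g$.
\begin{enumerate}[(i)]
\item If $(k,g)\in\{(3,3),(3,4),(4,3)\}$, then \DPC{k} is \Ptwo-complete on these graphs. For $k=3$ this holds even on planar bipartite graphs.
\item In all other cases, each of these graphs is DP-$k$-colourable.
\end{enumerate}
\end{theorem}

\noindent The new statements are Theorem~\ref{thm:general}(ii) and Theorem~\ref{thm:planar}(i); the other parts are known. The result for planar bipartite graphs has no analogue for lists, as all such graphs are $3$-choosable \cite{AT}.

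Both hardness statements come from a single dichotomy. Let $\cF$ be a finite set of $2$-connected graphs and $\cM$ a set of $3$-connected non-planar graphs. Either set may be empty. We call a class \emph{admissible} if, for some such $\cF$ and $\cM$, it consists of all graphs, or of all bipartite graphs, with no subgraph in $\cF$ and no minor in $\cM$. Examples are the $K_t$-minor-free graphs for $t\geq5$, and the planar graphs that avoid a given finite set of cycle lengths.

\begin{theorem}\label{thm:dichotomy}
Let $\cC$ be an admissible class and let $k\geq3$. Then either every graph in $\cC$ is DP-$k$-colourable, or \DPC{k} is \Ptwo-complete on $\cC$.
\end{theorem}

\noindent So one counterexample to a proposed colouring theorem for such a class makes the problem as hard as it can be. Jumps from trivial to NP-complete, proved by turning a minimal counterexample into a gadget, are known for satisfiability \cite{KST} and for colouring sparse graphs \cite{EMOP}, and we borrow that idea.

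In Section~\ref{sec:hyper}, we prove that it is \Ptwo-complete to decide whether a CNF formula stays satisfiable under every choice of signs for its literals. In Section~\ref{sec:small}, we translate this into DP-colouring with two or three colours at each vertex. In Section~\ref{sec:uniform}, we pass to $k$ colours at every vertex and prove Theorems~\ref{thm:general}--\ref{thm:dichotomy}. The plan of treating small lists first, and then enlarging them by attaching critical graphs, follows \cite{ERT,Gutner}; the gadgets are different. In Section~\ref{sec:degree}, we find the degree threshold for three colours.

\begin{theorem}\label{thm:degree}
On graphs of maximum degree at most $\Delta$, the problem \DPC{3} is in \textup{P} if $\Delta\leq3$. It is \Ptwo-complete if $\Delta\geq4$, even for planar graphs.
\end{theorem}

\noindent We end in Section~\ref{sec:conclusion} with two open questions.

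\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $[n]:=\{1,\ldots,n\}$. A \emph{size function} on a graph $G$ is a map $f$ from $V(G)$ to the positive integers. The \emph{list} of a vertex $v$ is $[f(v)]$. An \emph{$f$-cover} of $G$ assigns to each edge $uv$ a matching, not necessarily perfect, between the lists of $u$ and $v$. A \emph{colouring} of the cover picks a colour $c(v)$ from each list so that $c(u)$ and $c(v)$ are not matched on any edge $uv$. We say that $G$ is \emph{$f$-colourable} if every $f$-cover has a colouring. When $f$ is the constant $k$, we speak of \emph{$k$-covers} and of \emph{DP-$k$-colourable} graphs.

Permuting the colours at a vertex does not affect whether a cover has a colouring. Deleting colours or enlarging matchings can only destroy colourings. In particular, a DP-$k$-colourable graph is DP-$(k+1)$-colourable. In a \emph{greedy} colouring we use only that each coloured neighbour excludes at most one colour of a vertex.

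All the problems that we prove hard are in \Ptwo\ by their definition, and we do not repeat this. Reductions are polynomial-time many-one. We shall need the following well-known lemma (cf.\ \cite{BKP}).

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle.
\begin{enumerate}[(i)]
\item Some $2$-cover of $C$ has no colouring.
\item If a cover of $C$ with lists of size at least two has no colouring, then all its lists have size two and all its matchings are perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put the identity matching on every edge, except that if $C$ is even, one edge receives the other perfect matching. For (ii), if some vertex has three colours, colour greedily around $C$ and finish at that vertex. If a colour of $u$ is unmatched on an edge $uv$, give $u$ that colour, colour greedily around $C$ in the direction away from $v$, and finish at $v$.
\end{proof}

\subsection{Gadgets as games}

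It is convenient to think of an \emph{Adversary} who chooses the cover and a \emph{Colourer} who must then colour it. Given some distinguished vertices, a cover \emph{permits} a choice of colours for them if this choice extends to a colouring of the cover. Otherwise it \emph{forbids} the choice. For a vertex $r$ of $G$, called the \emph{root}, let
\[
e_f(G,r):=\text{the least number of colours of $r$ permitted by an $f$-cover of $G$.}
\]
Thus $e_f(G,r)>0$ iff $G$ is $f$-colourable. By permuting the colours at $r$, Adversary can make the permitted set equal to any given subset of $[f(r)]$ of size $e_f(G,r)$. To \emph{attach} a rooted graph at a vertex $v$ is to take a fresh copy of it and identify its root with $v$.

\begin{lemma}\label{lem:attach}
Let $f$ be a size function on $G$. For each $v\in V(G)$, let $(B_v,r_v)$ be a rooted graph with $e_k(B_v,r_v)=f(v)$, and let $G^+$ be obtained from $G$ by attaching each $B_v$ at $v$. Then $e_k(G^+,r)=e_f(G,r)$ for every $r\in V(G)$. In particular, $G^+$ is DP-$k$-colourable iff $G$ is $f$-colourable.
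\end{lemma}

\begin{proof}
Take an $f$-cover of $G$. Extend it to a $k$-cover of $G^+$ by giving each $B_v$ a $k$-cover that permits exactly the colours $[f(v)]$ at the root. Every colouring of the extension restricts to a colouring of the $f$-cover. Hence $e_k(G^+,r)\leq e_f(G,r)$.

Conversely, take a $k$-cover of $G^+$. For each $v\in V(G)$, keep $f(v)$ colours of $v$ that are permitted by the cover of $B_v$ alone. Up to renaming, the kept colours form an $f$-cover of $G$, and each colouring of it extends to $G^+$. Hence $e_k(G^+,r)\geq e_f(G,r)$.
\end{proof}

\section{Complexity of signing a hypergraph}\label{sec:hyper}

Our hypergraphs have non-empty edges, which may be repeated. A \emph{signing} of a hypergraph $H$ gives each edge $e$ a map $\sigma_e:e\to\{0,1\}$. A map $c:V(H)\to\{0,1\}$ \emph{avoids} $e$ if it differs from $\sigma_e$ somewhere on $e$. We call $H$ \emph{safe} if for every signing some $c$ avoids all edges. In other words, every CNF formula whose clauses have the edges of $H$ as their variable sets is satisfiable. Deciding safety is essentially the problem GraphSAT of Karve and Hirani \cite{KH}.

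\begin{proposition}\label{prop:hyper}
Deciding whether $H$ is safe is \Ptwo-complete, even if the incidence graph of $H$ is planar and each vertex lies in at most three edges.
\end{proposition}

\begin{proof}
We reduce from the problem of deciding the truth of $\Psi=\forall\bar x\,\exists\bar y\ \psi$, where $\psi$ is a CNF formula whose variable--clause incidence graph is planar. This problem is \Ptwo-complete \cite{Gutner}. We may assume that no clause is empty or mentions a variable twice, and that every variable occurs.

First we normalise $\Psi$. For each variable $z$, list its $d$ occurrences in the cyclic order given by a plane drawing. Replace them by new innermost existential variables $z_1,\ldots,z_d$, and add the binary clauses expressing $z\to z_1\to\cdots\to z_d\to z$. This preserves both truth and planarity. After negating some of the $z_i$, each universal variable occurs once with each sign, while each existential variable occurs once negatively and once or twice positively.

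We now build $H$. Each variable receives its own vertices and two \emph{private} edges. Each of its occurrences receives a set of these vertices, called a \emph{port}.
\begin{itemize}
\item A universal variable has vertices $a,b$, and both private edges equal $\{a,b\}$. Its positive port is $\{a\}$ and its negative port is $\{b\}$.
\item An existential variable has vertices $p,q,t$, and private edges $\{p,t\}$ and $\{t,q\}$. Its negative port is $\{p\}$. Its first positive port is $\{p,q\}$, and the second, if needed, is $\{q,t\}$.
\end{itemize}
Each clause becomes an edge, namely the union of the ports of its literals. Every vertex lies in at most three edges.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,
 v/.style={circle,draw,inner sep=1pt,minimum size=13pt},
 e/.style={rectangle,fill,inner sep=2.5pt},
 o/.style={rectangle,draw,inner sep=2.5pt}]
\node[v] (a) at (0,0) {$a$}; \node[v] (b) at (2,0) {$b$};
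\node[e] (f) at (1,0.7) {}; \node[e] (g) at (1,-0.7) {};
\draw (a)--(f)--(b)--(g)--(a);
\draw[dashed] (a)--(-0.9,0) node[left] {$x$};
\draw[dashed] (b)--(2.9,0) node[right] {$\neg x$};
\node[v] (p) at (6.4,0) {$p$}; \node[v] (q) at (8.6,0.9) {$q$};
\node[v] (t) at (8.6,-0.9) {$t$};
\node[o] (u) at (7.4,0.9) {}; \node[o] (w) at (9.6,0) {};
\node[e] (h) at (7.4,-0.9) {}; \node[e] (i) at (8.6,0) {};
\draw (p)--(u)--(q)--(w)--(t)--(h)--(p); \draw (q)--(i)--(t);
\draw[dashed] (p)--(5.5,0) node[left] {$\neg y$};
\draw[dashed] (u)--(6.7,1.3) node[left] {$y$};
\draw[dashed] (w)--(10.4,0) node[right] {$y$};
\end{tikzpicture}
\caption{The gadgets for a universal variable $x$ and an existential variable $y$. Black squares are private edges, white squares are two-element ports, and dashed lines lead to clauses.}\label{fig:gadgets}
\end{figure}

To see planarity, take a plane drawing of the incidence graph of $\psi$ and replace each variable by its gadget from Figure~\ref{fig:gadgets}, omitting any unused port. There are at most three dashed lines, so after a reflection they leave in the required cyclic order. Contracting the dashed lines at the white squares gives the incidence graph of $H$.

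Given a signing, say that $c$ \emph{satisfies} a port of a clause edge $e$ if it differs from $\sigma_e$ somewhere on that port. So $c$ avoids $e$ iff it satisfies one of the ports of $e$. We claim that $\Psi$ is true iff $H$ is safe.

($\Rightarrow$) Fix any signing. For a universal variable $x$, at least two of the four values of $(a,b)$ avoid both private edges, and only one of the four satisfies neither port. So we can choose $c(a),c(b)$ to avoid both private edges and satisfy a port. Set $x$ to true if the positive port is satisfied, and to false otherwise. As $\Psi$ is true, this assignment to $\bar x$ extends to one satisfying $\psi$. Now consider an existential variable $y$.

If $y$ is false, choose $c(p)$ to satisfy the negative port, then $c(t)$ to avoid $\{p,t\}$, and then $c(q)$ to avoid $\{t,q\}$.

If $y$ is true, we avoid both private edges and satisfy all positive ports, as follows. The edge $\{t,q\}$ and the port $\{q,t\}$ together rule out at most two values of $(q,t)$. Given $(q,t)$, the edge $\{p,t\}$ and the port $\{p,q\}$ each rule out at most one value of $p$. For both to do so, $t$ must agree with the signing of the former and $q$ with that of the latter, which happens for just one value of $(q,t)$. So at most three of the four values of $(q,t)$ are lost, and a suitable choice of $c(p),c(q),c(t)$ remains.

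Now $c$ avoids all private edges and satisfies the port of every true literal. Hence it avoids all edges.

($\Leftarrow$) Suppose $\Psi$ is false, and fix an assignment to $\bar x$ that does not extend to a satisfying one. Sign the clause edges with $0$ on the negative ports of existential variables and with $1$ on all other ports. For a true universal variable, sign its two private edges with $(a,b)=(0,0)$ and $(1,0)$. For a false one, use $(0,0)$ and $(0,1)$. For an existential variable, sign the private edges with $(p,t)=(1,0)$ and $(t,q)=(1,0)$.

Let $c$ avoid all private edges. Then $c(b)=1$ for each true universal variable and $c(a)=1$ for each false one. Call an existential variable true if $c(p)=0$. If it is false, then $c(p)=c(t)=c(q)=1$. In every case, $c$ does not satisfy the port of a false literal. Some clause has only false literals, so $c$ does not avoid its edge. Thus $H$ is not safe.
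\end{proof}

\section{Lists of size two and three}\label{sec:small}

We next replace each edge of the hypergraph by a cycle. The point is that a cycle, suitably joined to some vertices, can forbid any one colouring of those vertices but never two.

\begin{proposition}\label{prop:small}
Fix $g\geq2$. Deciding whether $G$ is $f$-colourable is \Ptwo-complete for $f:V(G)\to\{2,3\}$ and $G$ planar, bipartite, of maximum degree at most three and of girth greater than $g$.
\end{proposition}

\begin{proof}
Let $H$ be as in Proposition~\ref{prop:hyper}, with its incidence graph drawn in the plane. Start from the vertices of $H$. For each edge $e=\{v_1,\ldots,v_m\}$, listed in the cyclic order of the drawing, add a cycle $C_e$ of length $2gm$. Mark vertices $w_1,\ldots,w_m$ on it at intervals of $2g$, and join $w_i$ to $v_i$. This gives $G$. Let $f$ be $3$ on the marked vertices and $2$ elsewhere. On the vertices of $H$, we identify the list $[2]$ with $\{0,1\}$.

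The graph $G$ is planar and has maximum degree at most three. It is bipartite, with all marked vertices on one side and $V(H)$ on the other. Each cycle of $G$ either is some $C_e$ or contains an arc of some $C_e$ between two marked vertices, so its length is at least $2g$.

Let $G_e$ consist of $C_e$ and the edges $v_iw_i$. We make two claims.
\begin{enumerate}[(a)]
\item \emph{Any given colouring of $e$ is forbidden by some $f$-cover of $G_e$.}
\item \emph{Each $f$-cover of $G_e$ forbids at most one colouring of $e$.}
\end{enumerate}
For (a), put the cover of Lemma~\ref{lem:cycle}(i) on the colours $1,2$ of $C_e$, and match colour $3$ of $w_i$ with the given colour of $v_i$.

For (b), let $c$ be a forbidden colouring of $e$. Delete from each $w_i$ the colour matched with $c(v_i)$, if there is one. By Lemma~\ref{lem:cycle}(ii), a colour is deleted from each $w_i$, and the two remaining colours are matched with the two colours of the successor of $w_i$ on $C_e$. The deleted colour is therefore the one colour of $w_i$ that is unmatched on this edge of $C_e$. This colour does not depend on $c$, and it determines $c(v_i)$.

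The graphs $G_e$ meet only in $V(H)$, so a colouring of $V(H)$ extends to $G$ iff it extends to each $G_e$. By (a), a signing witnessing that $H$ is not safe yields an $f$-cover with no colouring. By (b), each $f$-cover yields a signing, arbitrary on the edges where nothing is forbidden, such that every map avoiding all edges extends to a colouring. So $G$ is $f$-colourable iff $H$ is safe.
\end{proof}

\section{Lists of equal size}\label{sec:uniform}

To apply Lemma~\ref{lem:attach}, we need a rooted graph in which Adversary can forbid one colour of the root but never two. The upper bound is the difficulty. If a cover consists of translations of a group, for instance, then it forbids all colours of the root as soon as it forbids one.

Throughout this section, $k\geq3$ and $\cC$ is an admissible class given by $\cF$ and $\cM$. We fix $g\geq2$ such that every graph in $\cF$ has at most $g$ vertices.

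\subsection{Admissible classes}

\begin{lemma}\label{lem:closure}
The class $\cC$ has the following properties.
\begin{enumerate}[(i)]
\item It is closed under subgraphs, and contains every planar bipartite graph of girth greater than $g$.
\item It is closed under attaching one member at a vertex of another.
\item Let $\Sigma$ be planar and bipartite of girth greater than $g$, and let $uv$ be an edge of some $F\in\cC$. Replace any edges of $\Sigma$ by separate copies of $F-uv$, identifying $u$ and $v$ with the ends of the replaced edge. The result is in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because each graph in $\cF$ contains a cycle of length at most $g$ and each graph in $\cM$ is non-planar.

The operations in (ii) and (iii) are clique-sums of order at most two of members of $\cC$. A $3$-connected minor of such a sum is a minor of one of the summands, so no minor in $\cM$ arises. If the summands are bipartite, then so is the result; in (iii) we use that $u$ and $v$ lie on opposite sides of $F$.

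It remains to exclude subgraphs in $\cF$. In (ii), a $2$-connected subgraph lies within one summand. In (iii), a cycle that does not lie within a single copy of $F-uv$ uses, in each copy where it has an edge, exactly one path from $u$ to $v$. It therefore contracts to a cycle of $\Sigma$ and has length greater than $g$. Any two edges of a $2$-connected graph lie on a common cycle. So a $2$-connected subgraph with at most $g$ vertices lies within a single copy, and is not in $\cF$.
\end{proof}

Call a positive integer \emph{realisable} if it equals $e_k(B,r)$ for some $B\in\cC$ and $r\in V(B)$. The one-vertex graph shows that $k$ is realisable. Lemmas~\ref{lem:attach} and~\ref{lem:closure}(ii) give the following.

\begin{corollary}\label{cor:realise}
If $G\in\cC$ is $f$-colourable and all values of $f$ are realisable, then $e_f(G,r)$ is realisable for every $r\in V(G)$.
\end{corollary}

\subsection{Forbidding exactly one colour}

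A \emph{link of order $n$} is a graph $D$ with a size function $f$ and two distinct non-adjacent vertices $x,y$ such that $f(x)=f(y)=n$ and:
\begin{enumerate}[(L1)]
\item each $f$-cover of $D$ forbids at most $n$ pairs of colours for $(x,y)$;
\item for every matching of $n-1$ pairs in $[n]\times[n]$, some $f$-cover of $D$ forbids all of these pairs.
\end{enumerate}
Given a link, let $\widehat D$ consist of $n-1$ copies of $D$ sharing only $x$ and $y$, together with a new vertex $r$ adjacent to $x$ and $y$. Each copy keeps its sizes, and $f(r):=k$.

\begin{lemma}\label{lem:link}
If $D$ is a link of order $n\geq3$, then $e_f(\widehat D,r)=k-1$.
\end{lemma}

\begin{proof}
Take any $f$-cover of $\widehat D$. By (L1), at least $n^2-(n-1)n=n\geq3$ pairs $(\alpha,\beta)$ are permitted by all the copies of $D$. Suppose that two colours $\gamma\neq\gamma'$ of $r$ are forbidden. Then in each such pair, one of $\alpha,\beta$ is matched with $\gamma$ and the other with $\gamma'$. At most two pairs have this property, which is a contradiction. So $e_f(\widehat D,r)\geq k-1$.

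For the reverse inequality, split $[n-1]\times[n-1]$ into $n-1$ matchings of size $n-1$. Use (L2) to forbid one of them in each copy of $D$. Now every colouring gives colour $n$ to $x$ or to $y$. Match both of these colours with colour $1$ of $r$, which is then forbidden.
\end{proof}

\begin{proposition}\label{prop:realise}
If some graph in $\cC$ is not DP-$k$-colourable, then each of $1,\ldots,k$ is realisable.
\end{proposition}

\begin{proof}
It suffices to realise $k-1$. Indeed, suppose $e_k(B,r)=k-1$, and let $j<k$ copies of $B$ share their root. Each copy forbids at most one colour, and can forbid any colour that Adversary likes. So the resulting graph realises $k-j$.

Let $s\leq k$ be the least realisable number. In each of three cases we find $G\in\cC$, and a size function $f$ with values in $\{s,k\}$, such that $e_f(G,r)=k-1$ for some $r$. Corollary~\ref{cor:realise} then completes the proof.

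\smallskip
\noindent{\bf Case I:} $s=1$. Take a single edge $ru$ with $f(r)=k$ and $f(u)=1$.

\smallskip
\noindent{\bf Case II:} $s=2$. Let $D$ consist of $\lceil(k-1)/2\rceil$ internally disjoint paths of length $2g$ from $x$ to $y$. Give size $k$ to $x$ and $y$, and size $2$ to the inner vertices. We check that $D$ is a link of order $k$.

Suppose that one of the paths forbids $(\alpha,\beta)$. Then $\alpha$ is matched with a colour of the first inner vertex, since otherwise we could colour the path greedily from $y$. This leaves at most two possibilities for $\alpha$. Given $\alpha$, a greedy colouring of the inner vertices from $x$ excludes at most one colour of $y$. So each path forbids at most two pairs, and (L1) follows.

Now let $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ form a matching. Put perfect matchings between consecutive inner vertices of a path, and match $\alpha_i$ with colour $i$ of the first of them. Then $\alpha_1$ and $\alpha_2$ force different colours on the last inner vertex. Match these with $\beta_1$ and $\beta_2$, respectively. So one path can forbid any matching of at most two pairs, and (L2) follows.

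The graph $\widehat D$ is planar and bipartite of girth greater than $g$, so it lies in $\cC$. By Lemma~\ref{lem:link} we may take $G=\widehat D$.

\smallskip
\noindent{\bf Case III:} $s\geq3$. As $s\leq k$, some graph in $\cC$ is not DP-$s$-colourable. Let $F$ be one with the fewest edges, let $uv$ be an edge of $F$, and put $Q:=F-uv$. Then $Q\in\cC$ is DP-$s$-colourable. It has two further properties.
\begin{enumerate}[(Q1)]
\item \emph{Every $s$-cover of $Q$ permits every colour of $v$.}
\item \emph{Under some $s$-cover of $Q$, every colouring gives $u$ and $v$ the same colour.}
\end{enumerate}
For (Q1), the number $e_s(Q,v)$ is realisable by Corollary~\ref{cor:realise}, so it is at least $s$ by the choice of $s$. For (Q2), take an $s$-cover of $F$ with no colouring. Enlarge the matching on $uv$ to a perfect one, permute the colours at $v$ to make it the identity, and restrict the cover to $Q$.

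Form a chain of $2g-1$ copies of $Q$, identifying the vertex $v$ of each copy with the vertex $u$ of the next. Let $u_1$ be the vertex $u$ of the first copy, and let $y$ be the vertex $v$ of the last. Add a new vertex $x$ adjacent to $u_1$, and call the result $D$. Give every vertex size $s$. We check that $D$ is a link of order $s$.

Fix a cover and a colour $\beta$ of $y$. Applying (Q1) to the copies from last to first, we extend $\beta$ to a colouring of the chain. This excludes at most one colour of $x$. So at most one forbidden pair has second entry $\beta$, and (L1) follows. For (L2), give each copy the cover from (Q2), so that $u_1$ and $y$ always receive the same colour. Then put the required matching on the edge $xu_1$.

Finally, let $\Sigma$ consist of $s-1$ internally disjoint paths of length $2g$ from $x$ to $y$, together with the path $x\,r\,y$. It is planar and bipartite of girth greater than $g$. The graph $\widehat D$ arises from $\Sigma$ by replacing all edges of the long paths, except those at $x$, by copies of $F-uv$. So $\widehat D\in\cC$ by Lemma~\ref{lem:closure}(iii), and by Lemma~\ref{lem:link} we may take $G=\widehat D$.
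\end{proof}

\begin{proofof}{Theorem~\ref{thm:dichotomy}}
Suppose that some graph in $\cC$ is not DP-$k$-colourable. By Proposition~\ref{prop:realise}, there are rooted graphs $B_2,B_3\in\cC$ realising $2$ and $3$. They depend only on $\cC$ and $k$, so they may be built into the reduction. Given an instance $(G,f)$ from Proposition~\ref{prop:small}, attach $B_{f(v)}$ at each vertex $v$. The resulting graph is in $\cC$ by Lemma~\ref{lem:closure}(i) and (ii). By Lemma~\ref{lem:attach}, it is DP-$k$-colourable iff $G$ is $f$-colourable.
\end{proofof}

\subsection{Girth and planarity: proofs of Theorems~\ref{thm:general} and~\ref{thm:planar}}

Here $g$ again denotes the bound on the girth in the two theorems. Recall that a graph which is not $k$-choosable is not DP-$k$-colourable \cite{DP}.

\medskip
\begin{proofof}{Theorem~\ref{thm:general}}
A graph is DP-$1$-colourable iff it has no edge. By Lemma~\ref{lem:cycle}(i) and greedy colouring, it is DP-$2$-colourable iff it is a forest. This gives (i).

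The bipartite graphs of girth at least $g$ form an admissible class, with $\cF$ the set of cycles shorter than $g$ and $\cM=\emptyset$. For all $k$ and $g$, this class contains a graph that is not $k$-choosable \cite{AKRWZ}. So (ii) follows from Theorem~\ref{thm:dichotomy}.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:planar}}
The planar graphs and the planar bipartite graphs form admissible classes, with $\cF=\emptyset$ and $\cM=\{K_5,K_{3,3}\}$. Some planar graph is not $4$-choosable \cite{Voigt}, and some planar bipartite graph is not DP-$3$-colourable \cite{BK}. So (i) follows from Theorem~\ref{thm:dichotomy}.

For (ii), Dvo\v{r}\'ak and Postle \cite{DP} observed that planar graphs are DP-$5$-colourable, and that planar graphs of girth at least five are DP-$3$-colourable. Triangle-free planar graphs are $3$-degenerate, and hence DP-$4$-colourable.
\end{proofof}

We record three further consequences.

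\begin{corollary}
\DPC{3} is \Ptwo-complete on planar graphs without $4$-cycles and $5$-cycles.
\end{corollary}

\begin{proof}
This class is admissible, and it contains a graph that is not $3$-colourable \cite{CHKLS}.
\end{proof}

\begin{corollary}
Deciding whether $\chiDP(G)=\chi_\ell(G)$ is \Ptwo-hard, even for planar bipartite $G$.
\end{corollary}

\begin{proof}
The graph $K_{2,4}$ is DP-$3$-colourable but not $2$-choosable \cite{ERT}. Its disjoint union with a planar bipartite graph $G$ has $\chi_\ell=3$ by \cite{AT}, and has $\chiDP=3$ iff $G$ is DP-$3$-colourable. Now apply Theorem~\ref{thm:planar}.
\end{proof}

\begin{corollary}
Let $k\in\{3,4\}$. On a minor-closed class, \DPC{k} is in \textup{P} if the class omits some planar graph, and is \Ptwo-complete otherwise.
\end{corollary}

\begin{proof}
Hardness is given by Theorem~\ref{thm:planar}. A minor-closed class that omits a planar graph has bounded treewidth \cite{RS}. Once the edges are oriented, a $k$-cover is a partition of them into a fixed number of parts. So DP-$k$-colourability is expressible in monadic second-order logic with edge sets, and Courcelle's theorem \cite{Courcelle} applies.
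\end{proof}

\section{The complexity at maximum degree four}\label{sec:degree}

A bound on the degree does not define an admissible class, so here we need an explicit gadget. Let $W$ be the wheel with hub $h$ and rim $x,p,y,q$ in this cyclic order. Let $R$ be $W$ together with a root $r$ adjacent to $x$ and $y$. Then $R$ is planar, has maximum degree four, and its root has degree two.

\begin{lemma}\label{lem:wheel}
$e_3(R,r)\in\{1,2\}$.
\end{lemma}

\begin{proof}
Take a $3$-cover of $W$. We may assume that all matchings are perfect and that those on the spokes are the identity. If a colour $\gamma$ of $h$ is forbidden, then by Lemma~\ref{lem:cycle}(ii) each matching on the rim maps $[3]\setminus\{\gamma\}$ to itself, and so fixes $\gamma$. If all three colours were forbidden, then every matching would be the identity. This is impossible, as $W$ is $3$-colourable. So $W$ is DP-$3$-colourable. As $r$ has degree two, so is $R$, and $e_3(R,r)\geq1$.

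For the upper bound, put the identity on $hp$ and $hq$. Match the colours $1,2$ of $x$ and $y$ with colours of $h,p,q$ as follows.
\[
\begin{array}{c|ccc}
 &\ h\ &\ p\ &\ q\ \\ \hline
x=1\ &1&3&1\\
x=2\ &2&2&2\\
y=1\ &1&1&2\\
y=2\ &3&3&3
\end{array}
\]
If $(x,y)=(1,1)$, then $p=2$ and $q=3$ are forced, and $h$ has no colour left. The pair $(1,2)$ forces $h=q=2$, the pair $(2,1)$ forces $h=p=3$, and the pair $(2,2)$ forces $h=p=1$. So every colouring gives colour $3$ to $x$ or to $y$. Matching both of these colours with colour $1$ of $r$ forbids that colour.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:degree}}
A connected graph that is neither complete nor a cycle has DP-chromatic number at most its maximum degree \cite{BKP}. Hence a graph of maximum degree at most three is DP-$3$-colourable iff it does not contain $K_4$.

For hardness, we first find a planar graph $R'$ of maximum degree four whose root $r'$ has degree two and satisfies $e_3(R',r')=1$. If $e_3(R,r)=1$, take $R'=R$. Otherwise $e_3(R,r)=2$ by Lemma~\ref{lem:wheel}. In this case, take a triangle with size $3$ at its root $r'$ and size $2$ at the other two vertices. Every cover can be coloured greedily with $r'$ last, and the identity matchings on $\{1,2\}$ forbid two colours of $r'$. So $e_f=1$ at $r'$. Attach $R$ at the other two vertices to obtain $R'$, and apply Lemma~\ref{lem:attach}.

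Now let $B$ be $R'$ together with a new root $r''$ adjacent only to $r'$. By Lemma~\ref{lem:attach}, applied to the edge $r''r'$ with sizes $3$ and $1$, we have $e_3(B,r'')=2$. Given an instance $(G,f)$ from Proposition~\ref{prop:small}, attach $B$ at every vertex of size $2$. Since $G$ has maximum degree at most three and $r''$ has degree one, the result has maximum degree at most four. It is planar, and by Lemma~\ref{lem:attach} it is DP-$3$-colourable iff $G$ is $f$-colourable.
\end{proofof}

\section{Conclusion}\label{sec:conclusion}

On every admissible class, and for every $k\geq3$, DP-$k$-colourability is either trivial or \Ptwo-complete. In the second case, unless $\mathrm{NP}=\mathrm{coNP}$, neither colourability nor its failure can be certified efficiently. Two questions remain that our gadgets do not answer.

The graphs built for Theorem~\ref{thm:dichotomy} have maximum degree bounded in terms of $\cC$ and $k$, but we have the exact threshold only for three colours.

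\begin{question}
For $k\geq4$, what is the least $\Delta$ such that \DPC{k} is \Ptwo-complete on graphs of maximum degree at most $\Delta$?
\end{question}

A graph of average degree $d$ has $\chiDP=\Omega(d/\log d)$ \cite{Bernshteyn}. So degeneracy approximates the DP-chromatic number within a logarithmic factor, while our reductions separate only $k$ from $k+1$.

\begin{question}
Can $\chiDP$ be approximated within a constant factor in polynomial time?
\end{question}

\end{document}
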